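# Exact giant vortices and the sharp symmetry threshold for rapidly rotating Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Gross–Pitaevskii energy in an anharmonic trap, with rotation speed $\omega\to\infty$ and coupling $G=O(\sqrt\omega)$. We identify the boundary of the giant vortex phase. On one side of a continuous curve in parameter space, every minimizer is *exactly* of the form $f(r)e^{in\theta}$. On the other side, all such functions miss the ground state energy by an amount of order $\omega$. This proves a conjecture of Rougerie in a stronger form, and disproves the conjecture of Correggi and Dimonte on the third critical speed. It also shows that, contrary to a published assertion, rotational symmetry is restored at high speed.

## 1. Introduction

Let $E_{\rm GP}$ be the minimum, under the constraint $\|u\|_2=1$, of

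$$\mathcal F(u)=\int_{\mathbb R^2}|(\nabla-i\omega z^\perp)u|^2+D\omega^2W(|z|)|u|^2+G|u|^4\,dz ,$$

where $\omega,D,G>0$. We assume that $W\in C([0,\infty))\cap C^3((0,\infty))$ is fixed and satisfies

$$W(1)=0,\qquad W''(1)=4,\qquad W(r)\ge c(r-1)^2 \quad\text{for some }c>0.$$

Put $\kappa=W'''(1)/12$. There are two main examples.

* The quadratic plus quartic trap of [R] has $W=\frac12(r^2-1)^2$, $D\in(0,1]$ and $\kappa=1$.
* The homogeneous traps of [CPRY, CD] have $DW=\frac2s(r^s-1)-(r^2-1)$ and $D=(s-2)/2$, with $s>2$. There $G=2\varepsilon^{-2}$ and $\omega=\Omega_0\varepsilon^{-4}$ with $\varepsilon\to0$. Our functional is twice theirs.

Let $\gamma_n$ be the minimum of $\mathcal F$ over normalized functions $f(r)e^{in\theta}$, and let $\Psi_n$ be the minimizing profile. It is unique if we require $\Psi_n(r)>0$ for $r>0$.

### Previous results

Rougerie [R] treated the quartic trap. For $1\lesssim G\ll\sqrt\omega$ he proved $E_{\rm GP}=\min\gamma_n+O(G^2)$. For fixed $G$ he improved the error to $O(\omega^{-1/4+\epsilon})$. In that case he also showed that minimizers are $O(\omega^{-1/16+\epsilon})$-close in $L^2$ to a giant vortex and have no zeros in a thin annulus. He conjectured that such statements hold whenever $G\ll\sqrt\omega$.

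Correggi, Pinsker, Rougerie and Yngvason [CPRY] reached the scale $G\asymp\sqrt\omega$. They proved that the bulk is vortex-free when $\Omega_0$ is sufficiently large. The best result I know is due to Correggi and Dimonte [CD]. They define a constant $\Omega_c$ such that, for $\Omega_0>\Omega_c$, the bulk is vortex-free and a one-dimensional problem gives the energy up to $O(1)$. They conjecture that $\Omega_c$ is sharp [CD, Remark 2.2].

All these descriptions are approximate. Indeed, [CPRY, Theorem 1.6] asserts that no minimizer is an eigenfunction of angular momentum, even in the giant vortex regime; see also [CD, Remark 2.1].

Sharp thresholds are known in two other settings: flat traps [CRY, R2] and attractive interactions [CGL].

### New results

Set

$$\alpha=\sqrt{4+2D},\qquad h=(\alpha\omega)^{-1/2},\qquad \beta_\omega=2/\alpha,\qquad g_\omega=Gh/\pi .$$

For $g\ge0$, let $f>0$ minimize $\int_{\mathbb R}f'^2+x^2f^2+\frac g2f^4$ subject to $\|f\|_2=1$, and call the minimum $e(g)$. Then $-f''+x^2f+gf^3=\mu f$ for some $\mu$. Put

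$$\rho=f^2,\qquad F(x)=\int_x^\infty2t\rho(t)\,dt,\qquad q_0=\mu-\tfrac g2\rho(0).$$

For a complex function $v(x,y)$, write

$$Jv=2\,\mathrm{Im}(\bar v_xv_y),\qquad p(v)=\rho|\nabla v|^2+\tfrac g2\rho^2(1-|v|^2)^2 .$$

The threshold function is

$$B(g)=\inf\left\{\frac{\int_{\mathbb R^2}p(v)}{\left|\int_{\mathbb R^2}F\,Jv\right|}\;:\;v\in1+C_c^\infty(\mathbb R^2),\ \int F\,Jv\ne0\right\}.\tag{1}$$

**Theorem 1.** *Let $\omega\to\infty$ with $\beta_\omega\to\beta\in(0,1)$, $g_\omega\to g\in[0,\infty)$ and $G\sqrt\omega\to\infty$.*

*(i) Suppose $\beta<B(g)$. Then for large $\omega$ we have $E_{\rm GP}=\min_{n\in\mathbb Z}\gamma_n$, and the minimizers are exactly the functions*

$$e^{i\varphi}\,\Psi_n(r)\,e^{in\theta},\qquad \varphi\in\mathbb R,\quad \gamma_n=E_{\rm GP}.$$

*Every such $n$ satisfies $|n-\omega-\nu|\le\frac12+o(1)$, where*

$$\nu=-\frac{\beta}{1-\beta^2}\int_{\mathbb R}\Big(f'^2+\frac{1+3\sigma}2x^2f^2\Big),\qquad\sigma=(1-\beta^2)\kappa-\beta^2 .$$

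*(ii) Suppose $\beta>B(g)$. Then there is $c>0$ such that, for large $\omega$,*

$$E_{\rm GP}\le\inf_{n\in\mathbb Z}\gamma_n-c\,\omega .$$

*Moreover, each angular Fourier mode of a minimizer $u$ has mass at most $1-c$, and $\big\||u|^2-\Psi_{\lfloor\omega\rfloor}^2\big\|_2\ge c\,\omega^{1/4}$.*

In case (i), minimizers vanish only at the origin. Up to phase there are at most two of them, and only one if $\omega+\nu$ stays away from $\mathbb Z+\frac12$. In case (ii), the giant vortex density is wrong at leading order, since $\|\Psi_{\lfloor\omega\rfloor}^2\|_2\asymp\omega^{1/4}$.

**Theorem 2.** *The function $B$ is continuous on $[0,\infty)$, and $B(0)=1$. For $g>0$,*

$$\Big(1+\frac g{\sqrt{8\pi}}\Big)^{-1}\le\frac1{q_0}<B(g)<1 .$$

*As $g\to\infty$, we have $\mu\sim(3g/4)^{2/3}$, $q_0\sim\mu/2$ and $B(g)\sim2\mu^{-1}\log\mu$.*

**Corollary 3.** *In the quartic trap, let $D\to D_0\in(0,1]$ and $\alpha_0=\sqrt{4+2D_0}$. Minimizers are exact giant vortices for large $\omega$ provided that $G\sqrt\omega\to\infty$ and*

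$$\limsup G/\sqrt\omega\le\pi\sqrt{2\pi\alpha_0}\,(\alpha_0-2).$$

*For $D_0=1$ this allows $G\le5.5\sqrt\omega$. If $G=o(\sqrt\omega)$, then $\nu=-3/\alpha_0$.*

Thus the error terms in Theorems 1.2 and 1.3 of [R] are zero, in the whole conjectured regime and beyond it.

**Corollary 4.** *For the homogeneous trap, let*

$$\beta=\frac2{\sqrt{s+2}},\qquad g_*=\min\{g:B(g)=\beta\},\qquad \Omega_*=\frac4{\pi^2\sqrt{s+2}\,g_*^2}.$$

*(a) For $\Omega_0>\Omega_*$ and small $\varepsilon$, all minimizers are exact giant vortices.*

*(b) $\Omega_*<\Omega_c$ for every $s>2$. As $s\to\infty$,*

$$\Omega_*\sim\frac{18}{\pi^2s^2\log^3s},\qquad\text{whereas}\qquad\Omega_c\sim\frac9{4\pi^2s^2}.$$

*(c) For all but countably many $s$, the constant $\Omega_*$ is optimal: Theorem 1(ii) applies at values $\Omega_0<\Omega_*$ arbitrarily close to $\Omega_*$.*

Parts (a) and (b) disprove the conjecture of [CD]. Part (a) also contradicts [CPRY, Theorem 1.6] in the giant vortex regime. The mechanism is inequality (9) below, which shows that vortices in the central hole always cost energy. I use no result of [CPRY] or [CD], and I do not dispute symmetry breaking at lower speeds.

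I do not treat the curve $\beta=B(g)$ itself, prove that $B$ is monotone, or locate the zeros of minimizers in case (ii).

### Method

I use the energy splitting of Lassoued and Mironescu [LM], and integration by parts against a potential function as in [AJR, CRY, CD]. Pointwise comparison of $\rho$ with $\beta F$ gives the condition $\beta q_0<1$ of [CD]. Three further steps lead to Theorem 1(i):

* a localization of the sharp inequality (1) to a bounded strip;
* a Wronskian bound valid in the whole hole and the whole exterior;
* a choice of circles, depending on the minimizer, on which the error due to flux quantization is absorbed.

The test functions in Section 5 are suggested by the roton and vortex-row states of [SS].

## 2. The model problem

For functions periodic in $y$, let $\langle\cdot\rangle$ denote the mean over a period. Put $j(v)=\mathrm{Im}(\bar vv_y)$. Then

$$\partial_x\langle j(v)\rangle=\langle Jv\rangle,\qquad|Jv|\le a|v_x|^2+a^{-1}|v_y|^2\quad(a>0).\tag{2}$$

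It is standard that $f$ is even and decreasing on $[0,\infty)$, and that $f$ and $f'$ have Gaussian decay. Also $\mu>1$ if $g>0$.

Suppose $v$ is locally Lipschitz and periodic in $y$, with $|v|+|\nabla v|\le Ce^{C|x|}$. Then

$$B(g)\Big|\int F\langle Jv\rangle\,dx\Big|\le\int\langle p(v)\rangle\,dx.\tag{3}$$

To see this, cut off $v-1$ outside $k$ periods and outside $|x|\le k$, and mollify. Apply (1), divide by $k$, and let $k\to\infty$. Conversely, any competitor in (1) can be repeated periodically. So $B(g)$ is the best constant in (3), taken over all periods.

**Lemma 5.** *Let $w=-f'/f$ and $q=F/\rho$. Then $w\ge\sqrt{x^2-\mu}$ for $x\ge\sqrt\mu$. The even function $q$ is nonincreasing on $[0,\infty)$, with $q(0)=q_0$ and*

$$q(x)=1+\frac{\mu-1+o(1)}{2x^2}\qquad(x\to\infty).\tag{4}$$

*Proof.* We have $F=f'^2+(\mu-x^2)\rho-\frac g2\rho^2$, since both sides have the same derivative and vanish at infinity. Hence

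$$q=w^2+\mu-x^2-\tfrac g2\rho=w'+\tfrac g2\rho.\tag{5}$$

This gives $q(0)=q_0$. Since $q>0$, it also gives the bound on $w$.

Compare $F=\int_x^\infty2t\rho$ with $\rho=\int_x^\infty2w\rho$. The bound on $w$ shows that $q$ is bounded. Then (5) gives $w/x\to1$, so $q\to1$. By (5) again, $x^2-w^2\to\mu-1$. L'Hôpital's rule applied to $F-\rho=\int_x^\infty2(t-w)\rho$ now gives (4).

From $q'=2wq-2x$ we obtain $(\rho q')'=2\rho(qw'-1)$. Suppose that $(x_1,x_2)\subset(0,\infty)$ is a maximal interval on which $q'>0$. Then $q'(x_1)=0$ and $q''(x_1)\ge0$, so $qw'\ge1$ at $x_1$. Both $q$ and $w'=q-\frac g2\rho$ increase on the interval, hence so does $\rho q'$. This forces $x_2=\infty$ and $q\to\infty$, a contradiction. ∎

**Lemma 6 (localization).** *Let $0<\beta<\min\{1,B(g)\}$. There is $\delta>0$ such that, for all large $R$ and all $v\in H^1_{\rm loc}([-R,R]\times\mathbb R)$ periodic in $y$, of any period,*

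$$\beta\Big|\int_{-R}^RF\langle Jv\rangle\Big|\le(1-\delta)\int_{-R}^R\langle p(v)\rangle .$$

*Proof.* By density we may take $v$ smooth. Let $t=\beta/B(g)<1$ and $\xi=(|x|-R+1)_+$. Define

$$\Phi(x)=x-\mathrm{sgn}(x)\log(1-\xi^2),\qquad\vartheta=\rho(\Phi)/\rho\le1 .$$

Then $\Phi:(-R,R)\to\mathbb R$ is a $C^1$ diffeomorphism with $\Phi'\ge1$. Apply (3) to $v(\Phi^{-1}(\cdot),y)$ and change variables:

$$\beta\Big|\int_{-R}^RF(\Phi)\langle Jv\rangle\Big|\le t\int_{-R}^R\vartheta\,\Phi'\langle p(v)\rangle .$$

For large $R$ we have $2w\ge R$ on $[R-1,\infty)$, so $\vartheta\le(1-\xi^2)^R$. Therefore

$$\vartheta\Phi'\le\vartheta+2\xi(1-\xi^2)^{R-1}=\vartheta+o(1),$$

uniformly as $R\to\infty$.

Next, $F-F(\Phi)$ vanishes for $|x|\le R-1$. Since $q\to1$ at infinity,

$$0\le F-F(\Phi)\le(1-\vartheta+o(1))\rho .$$

Estimate this remainder using $|Jv|\le|\nabla v|^2$. The total coefficient of $\langle p(v)\rangle$ is then at most

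$$t\vartheta+\beta(1-\vartheta)+o(1)\le\max\{t,\beta\}+o(1).\qquad∎$$

The next lemma is not needed for Theorem 1(i).

**Lemma 7.** *Let $\eta>0$ and $0<\epsilon<\epsilon_0(\eta)$. Let $\ell>0$, let $Z(x)$ be Lipschitz with compact support, and put $Z_\ell(x)=\operatorname{ess\,sup}_{[x-\ell,x+\ell]}(|Z|+\ell|Z'|)$. Then every $v\in H^1_{\rm loc}$ periodic in $y$ satisfies*

$$\Big|\int Z\langle Jv\rangle\Big|\le\frac{1+\eta}{|\log\epsilon|}\int Z_\ell\Big\langle|\nabla v|^2+\frac{(1-|v|^2)^2}{2\epsilon^2\ell^2}\Big\rangle .$$

*Proof.* By scaling, take $\ell=1$. On a unit square let $E=\int|\nabla v|^2+(1-|v|^2)^2/(2\epsilon^2)$, and let $\phi$ be Lipschitz with compact support in the square. The Jacobian estimate of Jerrard and Soner [JS, Theorem 2.1] implies that for each $\lambda\in(1,2]$ there are $a,C>0$ such that, for small $\epsilon$,

$$\Big|\int\phi\,Jv\Big|\le\lambda\|\phi\|_\infty\frac E{|\log\epsilon|}+C\epsilon^a\|\nabla\phi\|_\infty(1+E)^2 .$$

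I claim that for any $\eta'>0$ and all sufficiently small $\epsilon$,

$$\Big|\int\phi\,Jv\Big|\le\big(\|\phi\|_\infty+\eta'\|\nabla\phi\|_\infty\big)\frac E{|\log\epsilon|}.\tag{6}$$

If $|\log\epsilon|^{-3}\le E\le|\log\epsilon|^3$, this follows from the quoted estimate, because $\|\phi\|_\infty\le\|\nabla\phi\|_\infty$.

If $E$ is larger, integration by parts bounds the left side by

$$C\|\nabla\phi\|_\infty\|v\|_2\|\nabla v\|_2\le C\|\nabla\phi\|_\infty(1+\epsilon\sqrt E)\sqrt E,$$

which suffices.

If $E$ is smaller, multiply $v$ by a constant phase so that its mean $c$ is nonnegative, and write $v=c+v_1+iv_2$. We have $\|v-c\|_4^2\le CE$ and

$$|v|^2-1=c^2-1+2cv_1+|v-c|^2.$$

Since $v_1$ has mean zero, it follows that $c\ge\frac12$ and $\|v_1\|_2\le C(\epsilon\sqrt E+E)$. Integration by parts bounds the left side of (6) by

$$2\|\nabla\phi\|_\infty\|v_1\|_2\|\nabla v_2\|_2\le C\|\nabla\phi\|_\infty(\epsilon+\sqrt E)E .$$

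This proves (6).

Now fix a smooth $0\le\chi\le1$, compactly supported in the square, with $\int\chi$ close to $1$. Apply (6) to $\phi=Z\chi(\cdot-z)$, with $\eta'(1+\|\nabla\chi\|_\infty)$ small. Integrating over $z\in\mathbb R\times(\text{one period})$ gives the lemma. ∎

## 3. The radial profiles

In Sections 3 and 4 we work under the hypotheses of Theorem 1. The objects $f,\rho,F,\mu,p$ refer to the limit value $g$.

Use the coordinates $r=1+hx$, $\theta=hy$. Thus $x>-1/h$, and $y$ has period $L=2\pi/h$. Writing $u=(2\pi h)^{-1/2}\psi$, we have $\|u\|_2^2=\int\langle|\psi|^2\rangle r\,dx$ and

$$h^2\mathcal F(u)=\int\Big\langle|\psi_x|^2+|(-ir^{-1}\partial_y-h\omega r)\psi|^2+V|\psi|^2+\frac{g_\omega}2|\psi|^4\Big\rangle r\,dx .$$

Here $V=Dh^2\omega^2W(r)\ge cx^2$, and $V\to(1-\beta^2)x^2$ locally uniformly.

Put $f_n=(2\pi h)^{1/2}\Psi_n$, $\rho_n=f_n^2$, and

$$b=h\Big(\frac nr-\omega r\Big)=\frac{h(n-\omega)-\beta_\omega x(1+hx/2)}r,\qquad U=b^2+V.$$

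Then $f_n$ minimizes $\int(\phi'^2+U\phi^2+\frac{g_\omega}2\phi^4)r\,dx$ subject to $\int\phi^2r\,dx=1$, and the minimum is $h^2\gamma_n$. This also defines $f_n$ and $\gamma_n$ for real $n>0$. The Euler–Lagrange equation is

$$-r^{-1}(rf_n')'+Uf_n+g_\omega f_n^3=\mu_nf_n,\qquad0\le\mu_n\le2h^2\gamma_n.\tag{7}$$

**Lemma 8.** *We have $h^2\inf_{n\in\mathbb Z}\gamma_n\to e(g)$. For each fixed $M$, the following statements hold uniformly for real $n$ with $|n-\omega|\le M$.*

*(a) $h^2\gamma_n\to e(g)$, $\mu_n\to\mu$, and $f_n\to f$ in $C^1_{\rm loc}$.*

*(b) There is $R_0\ge1$ such that, for large $\omega$,*

$$f_n'>bf_n>0\quad(x\le-R_0),\qquad f_n'<bf_n<0\quad(x\ge R_0).\tag{8}$$

*Consequently $f_n\le Ce^{-cx^2}$, and*

$$0<\int_{-1/h}^x2b\rho_n<\rho_n(x)\quad(x\le-R_0),\qquad0<-\int_x^\infty2b\rho_n<\rho_n(x)\quad(x\ge R_0).\tag{9}$$

*(c) The number $\tau_n=\int2b\rho_n\,dx$ satisfies $\tau_n=2(1-\beta^2)h\,(n-\omega-\nu+o(1))$. If also $|m-\omega|\le M$, then*

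$$\gamma_n-\gamma_m=(1-\beta^2)\big[(n-\omega-\nu)^2-(m-\omega-\nu)^2\big]+o(1).\tag{10}$$

*Proof.* (a) Consider any sequence of indices with $h^2\gamma_n$ bounded. Then $f_n$ is bounded in $H^1_{\rm loc}$, and its mass is tight because $V\ge cx^2$. The numbers $h(n-\omega)$ are bounded, since otherwise $b^2\to\infty$ locally uniformly along a subsequence.

Pass to a subsequence with $h(n-\omega)\to k$. Then

$$U\to(x-\beta k)^2+(1-\beta^2)k^2$$

locally uniformly, and lower semicontinuity gives $\liminf h^2\gamma_n\ge e(g)$.

If $|n-\omega|\le M$, then $k=0$, and compactly supported trial functions give the matching upper bound. Uniqueness of $f$ gives $f_n\to f$ locally uniformly. Equation (7) gives the remaining convergences.

(b) The formula for $b$ shows that, for $R_0$ and $\omega$ large, $b\ge c|x|$ on $x\le-R_0$ and $b\le-cx$ on $x\ge R_0$.

The function $\phi=r^ne^{-\omega r^2/2}$ satisfies $\phi'=b\phi$ and $r^{-1}(r\phi')'=(b^2-\beta_\omega)\phi$. By (7), the Wronskian $\mathcal W=r\phi\,(f_n'-bf_n)$ therefore satisfies

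$$\mathcal W'=r\phi f_n\,(V+g_\omega\rho_n-\mu_n+\beta_\omega).$$

This is positive for $|x|\ge R_0$ if $R_0$ is large.

The functions $\phi/r$, $f_n'$ and $bf_n$ lie in $L^2(r\,dx)$. Hence $\int|\mathcal W|r^{-1}dx<\infty$. But $\int r^{-1}dx$ diverges at both ends of $(-1/h,\infty)$, and $\mathcal W$ is monotone near both ends. So $\mathcal W$ tends to $0$ at both ends.

It follows that $\mathcal W>0$ for $x\le-R_0$ and $\mathcal W<0$ for $x\ge R_0$, which is (8). Integrating $f_n'/f_n$ gives the Gaussian bound. Multiplying (8) by $2f_n$ and integrating gives (9).

(c) Let $d=n-\omega$ and $H=[-h^{-1/2},h^{-1/2}]$. By (7) and the Gaussian bound, $|f_n'|\le Ce^{-cx^2}$ on $H$ as well. Taylor expansion gives, uniformly on $H$,

$$b=-\beta_\omega x+h\big(d+\tfrac\beta2x^2\big)+o(h)(1+x^2),$$

$$U'=2x+h(-2\beta d+3\sigma x^2)+o(h)(1+x^2).$$

Multiply (7) by $2f_n'$ and integrate over $H$. The boundary terms are exponentially small, so

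$$\int_HU'\rho_n+2h\int_Hf_n'^2/r=o(h).$$

Put $T=\int f'^2$ and $X=\int x^2\rho$. Dominated convergence gives

$$\int_Hx\rho_n=h\big(\beta d-\tfrac32\sigma X-T\big)+o(h).$$

By (9), the complement of $H$ contributes $o(h)$ to $\tau_n$. Hence

$$\tau_n=2h\Big[(1-\beta^2)d+\beta\Big(T+\frac{1+3\sigma}2X\Big)\Big]+o(h),$$

as claimed.

Finally, $\gamma_n+2n\omega$ is an infimum of affine functions of $n^2$, so $\gamma_n$ is locally Lipschitz. At points of differentiability, the Feynman–Hellmann formula gives $\partial_n\gamma_n=\tau_n/h$. Integration yields (10). ∎

## 4. Proof of Theorem 1

Let $n$ be an integer with $|n-\omega|\le M$, and write $\psi=f_ne^{inhy}v$. Suppose that $\|u\|_2=1$, and that $v$ is $C^2$ and constant near each end of the cylinder. Testing (7) with $f_n|v|^2$ gives the splitting

$$h^2(\mathcal F(u)-\gamma_n)=Q_n(v),\tag{11}$$

where

$$Q_n(v)=\int\Big\langle\rho_n\big(r|v_x|^2+r^{-1}|v_y|^2\big)+2b\rho_nj(v)+\frac{g_\omega}2r\rho_n^2(1-|v|^2)^2\Big\rangle dx .$$

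**Lemma 9.** *Fix $R\ge R_0$ and let $I=[-R,R]$. Let $\chi\ge0$ be any bounded measurable function supported in $[-1,1]$ with $\int\chi=1$. For large $\omega$, every normalized $u$ of finite energy satisfies*

$$\begin{aligned}h^2(\mathcal F(u)-\gamma_n)\ge{}&(1-o(1))\int_I\Big\langle\rho|\nabla v|^2+\frac{g_\omega}2\rho^2(1-|v|^2)^2\Big\rangle-\beta\int_IF\langle Jv\rangle\\&+\int_{I^c}K_n\langle|\nabla v|^2\rangle+\tau_n\int\chi\langle j(v)\rangle .\end{aligned}\tag{12}$$

*Here $K_n(x)>0$ on $I^c$, and neither $K_n$ nor the $o(1)$ depends on $u$ or $\chi$.*

*Proof.* First take $u\in C_c^\infty(\mathbb R^2\setminus\{0\})$, and define

$$A(x)=\int_{-1/h}^x(2b\rho_n-\tau_n\chi).$$

By (2),

$$\int2b\rho_n\langle j(v)\rangle=\tau_n\int\chi\langle j(v)\rangle-\int A\langle Jv\rangle .$$

For $x\le-R$ we have $A=\int_{-1/h}^x2b\rho_n$, and for $x\ge R$ we have $A=-\int_x^\infty2b\rho_n$. So (9) says that $0<A<\rho_n$ on $I^c$. Using (2) with $a=r$, we obtain the term over $I^c$, with $K_n=(\rho_n-A)\min\{r,1/r\}$.

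On $I$ we have $r\to1$, $\rho_n\to\rho$ and $A\to\beta F$, all uniformly. The last limit follows from $b\to-\beta x$ and $\tau_n\to0$; the tail of the integral is controlled by (9) and the Gaussian bound. Since $\min_I\rho>0$, (11) gives (12).

Points have zero capacity in the plane, so $C_c^\infty(\mathbb R^2\setminus\{0\})$ is dense in the energy space. Along a normalized approximating sequence, $v$ converges in $H^1_{\rm loc}$. Thus (12) passes to the limit, by Fatou's lemma for the integral over $I^c$. ∎

### Proof of (i)

Fix $R\ge R_0$ as in Lemma 6, and set

$$\mathcal E(v)=\int_I\big\langle|\nabla v|^2+g_\omega(1-|v|^2)^2\big\rangle .$$

Whether $g=0$ or $g>0$, we have $(1-o(1))g_\omega-(1-\delta)g\ge\frac\delta2g_\omega$ for large $\omega$.

Let $u$ be a minimizer. Since $\mathcal F(u)\le\gamma_n$, Lemmas 6 and 9 give

$$0\ge c\,\mathcal E(v)+\int_{I^c}K_n\langle|\nabla v|^2\rangle-C_Mh\Big|\int\chi\langle j(v)\rangle\Big|.\tag{13}$$

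We use this inequality twice. Note that the hypothesis $G\sqrt\omega\to\infty$ means $h/\sqrt{g_\omega}\to0$.

*Step 1: finding the winding number.* Take $n_0=\lfloor\omega\rfloor$, with corresponding function $v_0$, and take $\chi=\frac12\mathbf 1_{[-1,1]}$. The mass constraint gives $\int_I\langle|v_0|^2\rangle\le C$. So (13) yields $\mathcal E(v_0)\le Ch\,\mathcal E(v_0)^{1/2}$, that is, $\mathcal E(v_0)\le Ch^2$.

Hence there is a set $S\subset[-1,1]$ of measure at least $1$ such that

$$\big\langle|\partial_yv_0|^2+g_\omega(1-|v_0|^2)^2\big\rangle\le Ch^2\qquad(x\in S).$$

Let $\Gamma(t)=\int_1^t|1-\xi^2|\,d\xi$. For $x\in S$, the oscillation in $y$ of $\Gamma(|v_0|)$ is at most

$$L\big\langle\,|1-|v_0|^2|\;|\partial_yv_0|\,\big\rangle\le Ch/\sqrt{g_\omega}\to0 .$$

Also $\min_y(1-|v_0|^2)^2\le Ch^2/g_\omega\to0$. Therefore $|v_0|\to1$ uniformly on these circles.

The degree of $v_0$ on each such circle is thus defined. Its absolute value is at most $CL\langle|\partial_yv_0|^2\rangle^{1/2}\le C$. By the pigeonhole principle, the degree equals a single integer $m=O(1)$ on a set $S'\subset S$ of measure at least $c>0$.

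*Step 2: absorbing the flux term.* Now take

$$n=n_0+m,\qquad v=v_0e^{-imhy}f_{n_0}/f_n,\qquad\chi=\mathbf 1_{S'}/|S'| .$$

For $x\in S'$, the function $v$ has degree zero and $|v|\ge\frac12$. So $v=|v|e^{i\phi}$ with $\phi$ periodic in $y$. Since $\langle\phi_y\rangle=0$,

$$|\langle j(v)\rangle|=\big|\langle(|v|^2-1)\phi_y\rangle\big|\le g_\omega^{-1/2}\big\langle|v_y|^2+g_\omega(1-|v|^2)^2\big\rangle .$$

The last term of (13) is therefore bounded by $Chg_\omega^{-1/2}\mathcal E(v)=o(1)\,\mathcal E(v)$. For large $\omega$, (13) now forces $\nabla v=0$ on the whole cylinder.

Thus $u=e^{i\varphi}\Psi_ne^{in\theta}$ with $n=\omega+O(1)$. In particular $E_{\rm GP}=\gamma_n=\min_{k\in\mathbb Z}\gamma_k$, and (10) locates $n$. ∎

### Proof of (ii)

By (1), and complex conjugation if necessary, there is $v\in1+C_c^\infty(\mathbb R^2)$ with

$$\int p(v)-\beta\int F\,Jv=-\Delta<0 .$$

Fix a small $\eta>0$ and take $n=\lfloor\omega\rfloor$. Let $\tilde v-1$ be the sum of $\lfloor\eta L\rfloor$ translates of $v-1$ in the $y$ direction, with disjoint supports in the cylinder. Since $2b\rho_n\to\beta F'$ locally uniformly, (2) gives

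$$Q_n(\tilde v)=-\eta\Delta+o(1).$$

The mass is restored by multiplying $\tilde v$ by a constant $\lambda=1+O(\eta)$. This changes the integrand of $Q_n$ by $O(\eta)$ on the supports, which occupy a fraction $O(\eta)$ of the period. Elsewhere it changes the integrand by $O(\eta^2)r\rho_n^2$. Hence

$$Q_n(\lambda\tilde v)\le-\eta\Delta+C\eta^2+o(1).$$

For small $\eta$, (11) and Lemma 8 give the energy bound.

Next, let $u_k$ be an angular Fourier component of a minimizer $u$, with mass $a\le1$. The quadratic part of $\mathcal F$ is nonnegative and diagonal in these components. Also $\|u_k\|_4\le\|u\|_4$, by Jensen's inequality. So $E_{\rm GP}\ge\mathcal F(u_k)\ge a^2\gamma_k$, and the energy bound gives $a\le1-c$.

For the density, use Lemma 5 to choose $\delta>0$ and $R\ge R_0+2$ with $\beta q\le1-2\delta$ for $|x|\ge R-2$. Let $0\le\zeta\le1$ be smooth, equal to $1$ for $|x|\le R-2$ and to $0$ for $|x|\ge R-1$. Apply Lemma 7 to $Z=\beta\zeta F$, with $\ell=1$ and a small fixed $\epsilon$. Apply (2) to the remainder $\beta(1-\zeta)F$. This gives, for all periodic $v$,

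$$\beta\Big|\int_IF\langle Jv\rangle\Big|\le\int_I\big\langle(1-\delta)\rho|\nabla v|^2+C(1-|v|^2)^2\big\rangle .$$

Insert this in (12) for a minimizer, with $\chi=\frac12\mathbf 1_{[-1,1]}$. The flux term is at most $Ch\big(1+\int_I\langle|\nabla v|^2\rangle\big)$ in absolute value, and the left side is at most $-c$. It follows that $\int_I\langle(1-|v|^2)^2\rangle\ge c'>0$. Therefore

$$\big\||u|^2-\Psi_n^2\big\|_2^2=\frac1{2\pi h}\int\rho_n^2\langle(1-|v|^2)^2\rangle r\,dx\ge c''\sqrt\omega .\qquad∎$$

## 5. Proof of Theorem 2

**The upper bound.** Take $v=1+t\sinh(k(x+iy))$ in (3). Then $Jv=|\nabla v|^2$, with mean $t^2k^2\cosh2kx$. Hence, as $t\to0$,

$$\int\langle F\,Jv-p(v)\rangle=t^2\int\big[k^2(F-\rho)\cosh2kx-g\rho^2\sinh^2kx\big]+O(gt^3).$$

If $g=0$, then $F=\rho$, and this identity together with (2) gives $B(0)=1$. If $g>0$, Lemma 5 gives $F-\rho\ge c\rho/(1+x^2)\ge c'\rho^2$. Taking $k$ large and then $t$ small shows that $B(g)<1$.

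**The lower bound.** Using a Gaussian trial function for $e(g)$,

$$q_0\le\mu-\frac g2\int\rho^2=e(g)\le1+\frac g{\sqrt{8\pi}} .$$

Let $g>0$, so that $q_0>1$. Choose $R>0$ with $q(R)<q_0$, and a compactly supported cutoff $0\le\zeta\le1$ equal to $1$ on $[-R,R]$. By Lemma 7,

$$\Big|\int\zeta F\langle Jv\rangle\Big|\le\int\Big\langle\tfrac12\rho|\nabla v|^2+C\rho^2(1-|v|^2)^2\Big\rangle .$$

Write $F=t\zeta F+(1-t\zeta)F$, and use (2) on the second part. If $0<t<1$ and $tC\le g/2$, we obtain

$$\Big|\int F\langle Jv\rangle\Big|\le q_1\int\langle p(v)\rangle,\qquad q_1=\max\{(1-t)q_0,\,q(R)\}+\tfrac t2 .$$

For small $t$ we have $q_1<q_0$. Thus $B(g)>1/q_0$.

**Continuity.** Suppose that $g_k\to g$ and $B(g_k)\to B'\ne B(g)$. Choose $\beta\in(0,1)$ strictly between $B'$ and $B(g)$, and fix the corresponding $D$.

For each large $k$, choose $\omega_k\ge k$ and $G_k$ with $G_k\sqrt{\omega_k}\ge k$ and $|g_{\omega_k}-g_k|\le1/k$, such that the conclusion of Theorem 1 for the pair $(\beta,g_k)$ holds. Theorem 1, applied to this diagonal sequence, gives the opposite answer to whether $E_{\rm GP}=\inf\gamma_n$. This is a contradiction.

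**The profile for large $g$.** Fix $|x_0|\le\sqrt\mu$, and let $\phi=\cos(x-x_0)$ on $|x-x_0|<\pi/2$.

At a minimum point $x'$ of $f/\phi$ we have $f''/f\ge-1$. Hence

$$g\rho(x_0)\ge g\rho(x')\ge\mu-x'^2-1.$$

At a maximum point $x''$ of $f\phi$ we have $f''/f\le2/\phi^2$. Hence

$$g\rho(x_0)\le(g\rho\phi^2)(x'')\le(\mu-x''^2)_++2.$$

For $|x|\ge\sqrt\mu$, Lemma 5 then gives $g\rho\le C\sqrt\mu\,e^{-(|x|-\sqrt\mu)^2}$. Consequently, uniformly in $x$,

$$g\rho=(\mu-x^2)_++O(\sqrt\mu),\qquad gF=\tfrac12(\mu-x^2)_+^2+O(\mu^{3/2}).\tag{14}$$

Also $g=\int g\rho=\frac43\mu^{3/2}+O(\mu)$, and $q_0\sim\mu/2$. Put $\Lambda=\log\mu$.

**Asymptotic upper bound.** In (3) take

$$v=\frac S{\max\{|S|,1/\mu\}},\qquad S=\sinh\frac{x+iy}{\sqrt\mu}.$$

The period is $2\pi\sqrt\mu$. Each period contains two cores $\{|S|<1/\mu\}$, centred on $x=0$ and of radius $\sim\mu^{-1/2}$.

The function $Jv$ is nonnegative, is supported in the cores, and has integral $2\pi$ over each. By (14), $g\iint F\,Jv\sim2\pi\mu^2$ per period.

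Outside the cores, $|v|=1$ and $|\nabla v|^2\le d^{-2}+C/\mu$, where $d$ is the distance to the nearest zero of $S$. The cores contribute $O(\mu)$ to $g\iint p(v)$. Hence $g\iint p(v)\le4\pi\mu\Lambda+O(\mu)$ per period, and

$$B(g)\le(2+o(1))\Lambda/\mu .$$

**Asymptotic lower bound.** Define $x_1>0$ by $\mu-x_1^2=\mu/\Lambda^2$, and let $Z=(F-F(x_1))_+$. By (14) and the monotonicity of $q$ and $\rho$,

$$0\le F-Z\le q(x_1)\rho\le C\mu\Lambda^{-2}\rho.\tag{15}$$

Take $\ell=\sqrt\mu/\Lambda^3$. By (14), $\rho$ varies by a factor $1+o(1)$ within distance $\ell$ of any point of $[-x_1,x_1]$. Since $Z\le q_0\rho$ and $|Z'|\le2\sqrt\mu\,\rho$, we get

$$Z_\ell\le\big(\tfrac12+o(1)\big)\mu\rho.$$

On the support of $Z_\ell$ we have $g\rho\ge\mu/(2\Lambda^2)=(\epsilon\ell)^{-2}$, where $\epsilon=\sqrt2\,\Lambda^4/\mu$. Since $|\log\epsilon|\sim\Lambda$, Lemma 7 and (15) give

$$\Big|\int F\langle Jv\rangle\Big|\le(1+o(1))\frac\mu{2\Lambda}\int\langle p(v)\rangle .$$

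Thus $B(g)\ge(2-o(1))\Lambda/\mu$. ∎

## 6. Proofs of the corollaries

**Corollary 3.** The hypothesis says that every limit point $g$ of $g_\omega$ satisfies $\beta\le(1+g/\sqrt{8\pi})^{-1}$. So $\beta<B(g)$ by Theorem 2, and Theorem 1(i) applies along every convergent subsequence.

For $g=0$ we have $\int f'^2=\int x^2f^2=\frac12$. Hence $\nu=-\frac34\beta(1+\kappa)=-3/\alpha_0$. ∎

**Corollary 4.** In this setting $g=\frac2\pi(\Omega_0\sqrt{s+2})^{-1/2}$. By Theorem 2, $g_*$ exists and $B>\beta$ on $[0,g_*)$. This gives (a).

In [CD], $\Omega_c$ is defined as the largest solution of

$$\Omega_0=\frac4{s+2}\Big[\mu^{\rm gv}-\frac1{2\pi}g_{\rm gv}(0)^2\Big].$$

Their profile and chemical potential are $g_{\rm gv}(y)=a^{1/4}f(\sqrt a\,y)$ and $\mu^{\rm gv}=a\mu/2$, where $a=\Omega_0\sqrt{s+2}$. Their equation is therefore $\beta q_0(g)=1$, and $\Omega_c$ corresponds to its smallest root $g_c$.

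The function $q_0(g)$ is continuous, by the compactness argument of Lemma 8(a), and $q_0(0)=1$. So $\beta q_0\le1$ on $[0,g_c]$. By Theorem 2, $B>\beta$ on this interval. Hence $g_*>g_c$, that is, $\Omega_*<\Omega_c$.

As $s\to\infty$, both $g_*$ and $g_c$ tend to infinity, so at both points $\Omega_0\sim9/(4\pi^2\sqrt s\,\mu^3)$. By Theorem 2, $\mu\sim\frac12\sqrt s\log s$ at $g_*$, and $\mu\sim\sqrt s$ at $g_c$. This proves (b).

Finally, if the conclusion of (c) fails, then $B\ge\beta$ near $g_*$. So $\beta$ is a local minimum value of $B$. Each such value is the minimum of $B$ on an interval with rational endpoints, so there are only countably many. ∎
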